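\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hn}{\mathcal H_n}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Zeros of orthogonal polynomials]{A short proof of Peherstorfer's theorems on the zeros of polynomials orthogonal on several intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a union of disjoint compact intervals $E_1,\dots,E_l$, and let $P_n$ be orthonormal on $E$ for a weight which is a nonvanishing $C^1$ function times square root factors at the end points. Peherstorfer described, in terms of harmonic measures, the number of zeros of $P_n$ in $E_k$, the occurrence of a zero in a gap, and the accumulation points of these zeros. We give a short self-contained proof. The function of the second kind and an explicit function built from Green's functions represent the same functional in two inner products, and by the theorems of Cauchy and Weierstrass these inner products are almost equal. The rest is a comparison of signs and Rouch\'e's theorem. The counting formula is obtained for all large $n$. It also corrects two statements of the original paper which fail when there are more intervals.
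\end{abstract}

\maketitle

\section{Introduction}

Fix $l\ge2$ and real numbers $a_1<\dots<a_{2l}$, and write
\[
E_k=[a_{2k-1},a_{2k}],\quad E=\bigcup_{k=1}^lE_k,\quad I_j=(a_{2j},a_{2j+1}),\quad H(x)=\prod_{i=1}^{2l}(x-a_i).
\]
The index $j$ always runs over the gaps, $j=1,\dots,l-1$. Factor $H=RS$ into monic polynomials and put $h=(-1)^{l-k}\pi\sqrt{-H}$ on $E_k$. Let $W\in C^1(E)$ be a real function without zeros such that
\[
w=\frac{R}{Wh}>0\quad\text{in the interior of }E.
\]
Let $P_n$ be the orthonormal polynomial of degree $n$ for $w\,dx$ with positive leading coefficient. Its zeros are simple and lie in $(a_1,a_{2l})$. We write $\#Z(f,X)$ for the number of zeros of $f$ in $X$, $\partial R$ for the degree of $R$, and $\omega_k(z)$ for the harmonic measure of $E_k$ in $\Omega=\overline\C\setminus E$.

Peherstorfer \cite{P} showed that the zeros of $P_n$ are governed by a real Jacobi inversion problem, which selects a point $x_{j,n}\in\overline{I_j}$ and a sign $\delta_{j,n}$ for each gap. He derived from it the number of zeros in each interval and each gap \cite[Theorems 3.2, 3.6]{P}. A point of a gap attracts zeros precisely when it attracts points $x_{j,n}$ with sign $-1$ \cite[Theorem 3.8]{P}. Hence the zeros are dense in the gaps if the $\omega_k(\infty)$ are rationally independent, and have finitely many accumulation points there if the $\omega_k(\infty)$ are rational \cite[Theorem 3.9]{P}.

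The proof in \cite{P} treats polynomial $W$ first, using a Pell type equation and Abelian differentials on the surface $y^2=H$. It then passes to general $W$ by the uniform asymptotics of Akhiezer and Tomchuk \cite{AT}. Later Peherstorfer \cite{P2} deduced the density theorem, for the whole Szeg\H o class, from the asymptotics of Widom \cite{W} and of Peherstorfer and Yuditskii \cite{PY}; see also \cite{CSZ}. For analytic weights, zeros off the support were linked to the inversion problem by Suetin \cite{Su}, and the Riemann--Hilbert method applies as well \cite{Y}. On each of these routes most of the work lies in an asymptotic theorem for $P_n$.

We assume no such theorem. The simplification comes from estimating the function of the second kind
\[
Q_n(z)=\int_E\frac{P_n(x)w(x)}{z-x}\,dx
\]
instead of $P_n$. It lies in the same space as its expected approximation, so no polynomial close to $P_n$ has to be constructed, and one application of the Cauchy--Schwarz inequality compares the two. A sign property of $P_nQ_n$ then replaces all pointwise estimates on $E$. We need neither Bernstein--Szeg\H o polynomials nor the Riemann surface, and we also prove the unique solvability of the inversion problem.

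Several ingredients are borrowed. The comparison functions, their reproducing property and the form of the inversion problem in terms of harmonic measures go back to Widom \cite{W}; see also \cite{SY}. Proposition \ref{asy} is a special case of results in \cite{W,PY}, and only its proof is our contribution. Volberg and Yuditskii \cite{VY} compare reproducing kernels of a Hardy space metric and of its perturbation by a Hankel form, and Lemma \ref{small} is an elementary estimate for such a form. Replacing $W$ by a polynomial is Bernstein's idea, and the product $P_nQ_n$ is also central in \cite{P2}.

Section 2 contains the comparison, and Section 3 the theorems on the zeros. Theorems 3.2a), 3.8 and 3.9 of \cite{P} are proved as stated, with $C^1$ in place of the $C^2$ hypothesis made there. The finer counts of \cite{P} are stated by rounding to the nearest integer. In that form \cite[Theorem 3.2b)]{P} is true for $l\le4$ and \cite[Theorem 3.6]{P} for $l=2$, and we prove these cases. The first statement fails for $l\ge5$ and the second already for $l=3$, as the closing remarks show. Theorem \ref{zeros} gives the correct form for every $l$. All quotations refer to the arXiv version of \cite{P} of March 2002.

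\section{Functions of the second kind and their approximation in terms of Green's functions}

We call a function $f$ real if $f(\bar z)=\overline{f(z)}$, and denote by $f^+$ its limit on $E$ from above. The branch $\sqrt H\sim z^l$ satisfies $h=-i\pi\sqrt H^{\,+}$. If $f$ is real and holomorphic in $\Omega$, $f(\infty)=0$, and $\sqrt H f$ is bounded near $E$, then
\begin{equation}\label{cauchy}
f(z)=-\frac1\pi\int_E\frac{\im f^+(x)}{z-x}\,dx .
\end{equation}
Indeed, $f^+$ exists almost everywhere by Fatou's theorem. In Cauchy's formula let rectangles around the $E_k$ shrink, and use $|H(x+iy)|\ge|H(x)|$ for dominated convergence.

\begin{notation}
Let $\Hn$ be the real vector space of all real functions $u$ holomorphic in $\Omega$ such that $u=O(z^{-n-1})$ at $\infty$ and $Su^2$ is bounded near $E$. Put
\[
d\nu=\frac{dx}{2\pi^2w},\qquad \langle u,v\rangle=\int_E\re\big(u^+\overline{v^+}\big)\,d\nu,\qquad \|u\|^2=\langle u,u\rangle .
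\]
The integral converges because $|u^+|^2/w=O(|H|^{-1/2})$, and $\|\cdot\|$ is a norm by \eqref{cauchy}.
\end{notation}

\begin{lemma}\label{second}
We have $Q_n\in\Hn$ and $\im Q_n^+=-\pi P_nw$. For all $u\in\Hn$,
\begin{equation}\label{uP}
u(z)P_n(z)=\int_E\frac{2\im u^+\im Q_n^+}{z-x}\,d\nu(x).
\end{equation}
\end{lemma}

\begin{proof}
Orthogonality gives $Q_n=O(z^{-n-1})$. Let $q$ be a real polynomial which agrees with $P_nR/W$ at $a_1,\dots,a_{2l}$. Then $P_nw=q/h+\phi$, where $\phi$, extended by zero, is H\"older continuous on $\R$ with exponent $1/2$. By the Plemelj--Privalov theorem \cite{M}, the integral $\int\phi(x)(z-x)^{-1}dx$ is bounded and its limit from above has imaginary part $-\pi\phi$. By \eqref{cauchy}, the corresponding integral of $q/h$ is $q/\sqrt H$ minus a real polynomial. Hence $\im Q_n^+=-\pi P_nw$, and $Q_n-q/\sqrt H$ is bounded near $E$. Since $R$ divides $q$, so is $SQ_n^2$. Finally, \eqref{uP} is \eqref{cauchy} for $f=uP_n$.
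\end{proof}

We now construct a pair of functions with a similar property. Let $g(z,x)$ be the Green's function of $\Omega$ with pole $x$, with $g(\cdot,x)=0$ for $x\in E$. Let $U$ solve the Dirichlet problem in $\Omega$ with boundary values $\log|W|$. Both $U$ and the $\omega_k$ are continuous on $\overline\C$.

For a circle $\Gamma$ which has $E_k$ inside and the other intervals outside, put $\per_\Gamma v=\frac1{2\pi}\int_\Gamma\frac{\partial v}{\partial n}\,ds$, with the outer normal. Thus $\per_\Gamma\log|f|$ is the winding number of a holomorphic function $f$ along $\Gamma$. Let $e$ be the indicator function of the inside of $\Gamma$. Up to a constant, $g(z,x)+\log|z-x|$ is the integral of $\log|z-t|$ against the harmonic measure at $x$, and so is $g(z,\infty)$ for $x=\infty$. Therefore
\begin{equation}\label{per}
\per_\Gamma g(\cdot,x)=\omega_k(x)-e(x)\qquad(x\notin\Gamma).
\end{equation}
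This also holds for $x\in E$, where both sides vanish.

\begin{notation}
Put $L_k=\per_\Gamma U$. By Green's formula this is the logarithmic mean $\frac1\pi\int_E\log|W(x)|\,\partial_y\omega_k(x+i0)\,dx$, and $\sum_kL_k=0$. A \emph{divisor} $D$ consists of points $x_j\in\overline{I_j}$ and signs $\delta_j=\pm1$, one for each gap. For $k=1,\dots,l$ put
\begin{align*}
A_k(D)&=\tfrac12\sum_j\delta_j\,\omega_k(x_j),\\
\V_{k,n}&=\tfrac12\big((2n+\partial R-l+1)\,\omega_k(\infty)+L_k-\#Z(R,E_k)\big).
\end{align*}
The \emph{inversion problem} asks for $D$ such that
\begin{equation}\label{inv}
\V_{k,n}+A_k(D)\in\Z,\qquad k=1,\dots,l-1 .
\end{equation}
Then \eqref{inv} holds for $k=l$ too, since the sum of all $l$ expressions is the integer $n-\sum_j(1-\delta_j)/2$.
\end{notation}

\begin{lemma}\label{model}
Let $D$ solve \eqref{inv} and put $T(z)=\prod_j(z-x_j)$. There is a real function $F=\gamma z^n+\cdots$, $\gamma>0$, holomorphic in $\C\setminus E$, such that
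\begin{equation}\label{F}
\log|F|^2=\log\Big|\frac{T}{2R}\Big|+U+(2n+\partial R-l+1)\,g(\cdot,\infty)+\sum_j\delta_j\,g(\cdot,x_j).
\end{equation}
The function $\psi=T/(\sqrt HF)$ belongs to $\Hn$, and the following hold.
\begin{enumerate}
\item[a)] A point $x_j\in I_j$ is a simple zero of $F$ if $\delta_j=-1$ and a simple zero of $\psi$ if $\delta_j=1$. There are no other zeros of $F$ or $\psi$ in $\C\setminus E$.
\item[b)] If $\Gamma$ is as above and avoids the $x_j$, the winding number of $F$ along $\Gamma$ is
\begin{equation}\label{wind}
\V_{k,n}+A_k(D)+\sum_j\frac{1-\delta_j}2\,e(x_j).
\end{equation}
\item[c)] We have $\|\psi\|=1$, and for all $u\in\Hn$
\begin{equation}\label{uF}
u(z)F(z)=\int_E\frac{\re\big(u^+\overline{\psi^+}\big)}{z-x}\,d\nu(x).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be half the right hand side of \eqref{F}. It is harmonic in $\Omega$, apart from the singularities $n\log|z|$ at $\infty$ and $\frac12(1-\delta_j)\log|z-x_j|$ at the points $x_j\in I_j$. By \eqref{per}, $\per_\Gamma v$ equals \eqref{wind}, which is an integer. So $v=\log|F|$ for a single-valued holomorphic $F$, which is unique if $\gamma>0$. It is real because $v(\bar z)=v(z)$. This proves a) and b).

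By \eqref{F}, $RF^2$ and $S\psi^2/T$ are bounded near $E$, so $\psi\in\Hn$. On $E$ we have
\begin{equation}\label{mod}
|\psi^+|^2=\frac{2|T|}{|SW|},\qquad\text{that is,}\qquad \frac{|\psi^+|^2}{2\pi^2w}=\frac Th ,
\end{equation}
because $h^2=\pi^2|H|$ and both $T$ and $h$ have the sign $(-1)^{l-k}$ inside $E_k$. Hence
\[
F^+=\frac{-i\pi T}{h\,\psi^+}=\frac{\overline{\psi^+}}{2\pi i\,w},
\]
and \eqref{uF} is \eqref{cauchy} for $f=uF$. Taking $u=\psi$ and using $\psi F\sim1/z$ gives $\|\psi\|=1$.
\end{proof}

Since $2\im a\im b=\re(a\bar b)-\re(ab)$, the numerators in \eqref{uP} and \eqref{uF} are two bilinear expressions which differ by $\re(u^+v^+)$. The next lemma says that this term is negligible. For a continuous function $\chi:E\to\C$ put
\[
\varepsilon_n(\chi)=\inf\Big\{\max_E|\chi-\rho/W|:\ \rho\text{ a polynomial of degree at most }2n-l\Big\}.
\]
By Weierstrass' theorem $\varepsilon_n(\chi)\to0$. As $|\varepsilon_n(\chi)-\varepsilon_n(\tilde\chi)|\le\max_E|\chi-\tilde\chi|$, the convergence is uniform on compact subsets of $C(E)$.

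\begin{lemma}\label{small}
For $u,v\in\Hn$,
\[
\Big|\int_E\chi\,\re(u^+v^+)\,d\nu\Big|\le\varepsilon_n(\chi)\,\|u\|\,\|v\| .
\]
\end{lemma}

\begin{proof}
Let $\rho$ be a real polynomial of degree at most $2n-l$. The function $f=\rho Suv/\sqrt H$ satisfies \eqref{cauchy} and is $O(z^{-2})$ at $\infty$, so $\int_E\im f^+dx=0$. But $1/(Ww)=-i\pi S/\sqrt H^{\,+}$, whence
\[
\pi\im f^+=\frac{\rho}{Ww}\,\re(u^+v^+).
\]
Thus the integral in the lemma vanishes for $\chi=\rho/W$, and by linearity also when $\rho$ is complex. Subtract $\rho/W$ from $\chi$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{asy}
For each $n$ let $D_n=(x_{j,n},\delta_{j,n})_j$ solve \eqref{inv}, and let $T_n,F_n,\psi_n$ be the functions of Lemma \ref{model}. For every $\eta>0$,
\[
P_n/F_n\to1\quad\text{and}\quad Q_n/\psi_n\to1
\]
uniformly on the sets
\[
K_n(\eta)=\big\{z:\ |z|\le1/\eta,\ \dist\big(z,E\cup\{x_{1,n},\dots,x_{l-1,n}\}\big)\ge\eta\big\}.
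\]
\end{prop}

\begin{proof}
Let $\tau_n>0$ be the quotient of the leading coefficients of $P_n$ and $F_n$. The coefficients of $1/z$ in \eqref{uP} and \eqref{uF} show that
\[
\tau_n\langle u,\psi_n\rangle=\langle u,Q_n\rangle-\int_E\re(u^+Q_n^+)\,d\nu\qquad(u\in\Hn).
\]
Take $u=Q_n-\tau_n\psi_n$. By Lemma \ref{small},
\begin{equation}\label{key}
\|Q_n-\tau_n\psi_n\|\le\varepsilon_n(1)\,\|Q_n\| .
\end{equation}
Moreover $1=\int P_n^2w\,dx=\int2(\im Q_n^+)^2d\nu$, so the same lemma gives
\begin{equation}\label{norm}
\big|\,\|Q_n\|^2-1\big|\le\varepsilon_n(1)\,\|Q_n\|^2 .
\end{equation}
Since $\|\psi_n\|=1$, it follows that $\|Q_n\|\to1$, $\tau_n\to1$ and $\|Q_n-\psi_n\|\to0$.

Now let $z\in K_n(\eta)$. By \eqref{uF} with $u=Q_n-\psi_n$,
\[
|Q_nF_n-\psi_nF_n|(z)\le\|Q_n-\psi_n\|/\eta\to0 .
\]
By \eqref{uF} with $u=Q_n$, \eqref{uP} with $u=\psi_n$, and Lemma \ref{small},
\[
|Q_nF_n-\psi_nP_n|(z)=\Big|\int_E\frac{\re(\psi_n^+Q_n^+)}{z-x}\,d\nu\Big|\le\varepsilon_n\Big(\frac1{z-\cdot}\Big)\|Q_n\|\to0
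\]
uniformly. Divide both estimates by $|\psi_nF_n|=|T_n/\sqrt H|$, which has a positive lower bound on $K_n(\eta)$ independent of $n$.
\end{proof}

\section{Main results}

Identify $(x_j,1)$ with $(x_j,-1)$ when $x_j$ is an end point of $I_j$. The divisors then form a torus $\mathcal T$ of dimension $l-1$. Since $\omega_k$ is $0$ or $1$ at the end points, $A=(A_1,\dots,A_{l-1})$ defines a continuous map $\mathcal T\to\R^{l-1}/\Z^{l-1}$.

\begin{lemma}\label{abel}
This map is a homeomorphism. In particular \eqref{inv} has exactly one solution $D_n=(x_{j,n},\delta_{j,n})_j\in\mathcal T$.
\end{lemma}

\begin{proof}
Multiplying $W$ by $\exp c_m$ on $E_m$, $m<l$, adds $\sum c_m\omega_m$ to $U$. The matrix of the periods of $\omega_1,\dots,\omega_{l-1}$ around $E_1,\dots,E_{l-1}$ is nonsingular, being $-1/2\pi$ times their Gram matrix for the Dirichlet integral. Hence $(L_1,\dots,L_{l-1})$ can be given any value.

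Suppose that $D$ and $D'$ have the same image. Choose $W$ so that both solve \eqref{inv} for $n=0$. By \eqref{uF}, the unit vectors $\psi,\psi'\in\mathcal H_0$ represent positive multiples of the same functional $u\mapsto\lim_{z\to\infty}zu(z)$. So $\psi=\psi'$. Then $T=T'$ by \eqref{mod}, and $D=D'$ by Lemma \ref{model}a). A continuous injection between tori of equal dimension is open, by invariance of domain. Its image is also closed, so it is onto.
\end{proof}

\begin{remark}
Here is the translation into the notation of \cite{P}, where $\varphi_k$ are the normalized differentials of the first kind and $B$ is their period matrix; compare \cite[Section 2]{P2}. The function $2\re\int_{a_{2l}}^z\varphi_k$ is harmonic in $\Omega$ and constant on each interval. It equals $\sum_{m<l}B_{km}\omega_m(z)$, with the sign of $B$ for which this identity is used in \cite{P} at $z=\infty$. So the Abel map of \cite{P} is $BA$, and the vector $\vec\varphi(W)$ is $-\frac12B(L_k)_{k<l}$. Thus $\V_{k,n}$ has the same meaning as in \cite{P}, and \eqref{inv} is the Jacobi inversion problem of \cite[Theorem 3.8]{P} multiplied by $B^{-1}$. The sign $\delta_{j,n}$ indicates the sheet.
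\end{remark}

The following lemma controls the zeros up to the end points of the gaps.

\begin{lemma}\label{sign}
Suppose $P_n(\xi)=0$ with $\xi\in\overline{I_j}$. Then $P_n(x)Q_n(x)$ has the sign of $\xi-x$ on $I_j$, and $\xi$ is the only zero of $P_n$ in $\overline{I_j}$. Moreover $|Q_n|$ has a positive lower bound on $I_j$.
\end{lemma}

\begin{proof}
By \eqref{uP}, $P_nQ_n(x)=\int_EP_n^2(t)w(t)(x-t)^{-1}dt$. By orthogonality, $\int_EP_n^2(t)w(t)(\xi-t)^{-1}dt=0$. Subtracting, we get for $x\in I_j$
\[
\frac{P_n(x)}{\xi-x}\,Q_n(x)=\int_E\frac{P_n^2(t)w(t)}{(x-t)(\xi-t)}\,dt\ge\frac1{(a_{2l}-a_1)^2}.
\]
This gives the sign and the lower bound. A second zero $\xi'$ would give $P_nQ_n$ both signs at $(\xi+\xi')/2$.
\end{proof}

\begin{thm}\label{zeros}
For every $\epsilon>0$ there is an $n_0$ such that the following hold for $n\ge n_0$.
\begin{enumerate}
\item[a)] A zero of $P_n$ in $\overline{I_j}$ has distance less than $\epsilon$ from $x_{j,n}$.
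\item[b)] If $\dist(x_{j,n},E)\ge\epsilon$, then
\[
\#Z(P_n,I_j)=\#Z(P_n,\overline{I_j})=\frac{1-\delta_{j,n}}2 .
\]
\item[c)] If $\dist(x_{j,n},E)\ge\epsilon$ for all $j$, then
\[
\#Z(P_n,E_k)=\V_{k,n}+\frac12\sum_j\delta_{j,n}\,\omega_k(x_{j,n}),\qquad k=1,\dots,l .
\]
\end{enumerate}
Put $\sigma_{j,n}=-1$ if $P_n$ has a zero in $I_j$, and $\sigma_{j,n}=1$ otherwise. Then, without any condition on the $x_{j,n}$,
\begin{equation}\label{count}
\#Z(P_n,E_k)=\V_{k,n}+\frac12\sum_j\sigma_{j,n}\,\omega_k(x_{j,n})+o(1).
\end{equation}
In particular $\#Z(P_n,E_k)=n\omega_k(\infty)+O(1)$.
\end{thm}

\begin{proof}
Fix $\eta\in(0,1)$ smaller than $\epsilon/2$ and than a quarter of the length of each gap, and such that $[a_1-1,a_{2l}+1]\subset[-1/\eta,1/\eta]$. By Proposition \ref{asy}, for large $n$
\begin{equation}\label{close}
|P_n/F_n-1|<1\quad\text{and}\quad|Q_n/\psi_n-1|<1\quad\text{on }K_n(\eta).
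\end{equation}
So at the real points of $K_n(\eta)$, $P_n$ has the sign of $F_n$ and $Q_n$ that of $\psi_n$.

Ad a). On $I_j$ the product $F_n\psi_n=T_n/\sqrt H$ has the sign of $x_{j,n}-x$. Suppose a zero $\xi\in\overline{I_j}$ satisfies $|\xi-x_{j,n}|\ge2\eta$. The midpoint of $\xi$ and $x_{j,n}$ lies in $K_n(\eta)$, and by Lemma \ref{sign} the products $P_nQ_n$ and $F_n\psi_n$ have opposite signs there. This is a contradiction.

Ad b). The two points $x_{j,n}\pm\eta$ lie in $K_n(\eta)$. If $\delta_{j,n}=-1$, then $F_n$, and hence $P_n$, changes sign between them. By Lemma \ref{sign} there is no second zero in $\overline{I_j}$. If $\delta_{j,n}=1$, then $\psi_n$, and hence $Q_n$, changes sign between them. By Lemma \ref{sign}, $P_n$ has no zero in $\overline{I_j}$.

Ad c) and \eqref{count}. Let $c_j$ be the midpoint of a longest component of $I_j\setminus\{x_{j,n}\}$, and put $c_0=a_1-1$, $c_l=a_{2l}+1$. The circle $\Gamma$ with diameter $[c_{k-1},c_k]$ lies in $K_n(\eta)$. By \eqref{close}, $P_n$ and $F_n$ have the same winding number along $\Gamma$, so the number of zeros of $P_n$ inside $\Gamma$ is given by \eqref{wind}. By a), applied with $\eta$ in place of $\epsilon$, a zero in $I_j$ lies inside $\Gamma$ if and only if $x_{j,n}$ does. Subtracting these zeros, we obtain
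\[
\#Z(P_n,E_k)=\V_{k,n}+A_k(D_n)+\sum_j\frac{\sigma_{j,n}-\delta_{j,n}}2\,e(x_{j,n}).
\]
Under the assumption of c) the last sum vanishes by b). In general, b) shows that $\dist(x_{j,n},E)\to0$ along those $n$ for which $\sigma_{j,n}\ne\delta_{j,n}$. For these $n$ we have $e(x_{j,n})=\omega_k(x_{j,n})+o(1)$, because $\omega_k$ is continuous and equals $e$ on $E$. This gives \eqref{count}.
\end{proof}

As usual, $x$ is called an accumulation point of zeros of a sequence of polynomials if it is a limit of zeros along some subsequence.

\begin{thm}\label{acc}
Let $x\in I_j$ and $n_\kappa\to\infty$. Then $x$ is a limit of zeros of $P_{n_\kappa}$ if and only if $x_{j,n_\kappa}\to x$ and $\delta_{j,n_\kappa}=-1$ for large $\kappa$. Consequently, $x$ is an accumulation point of zeros of $(P_{n_\kappa})$ if and only if $(x,-1)$ is an accumulation point of $(x_{j,n_\kappa},\delta_{j,n_\kappa})$.
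\end{thm}

\begin{proof}
If zeros of $P_{n_\kappa}$ tend to $x$, then $x_{j,n_\kappa}\to x$ by Theorem \ref{zeros}a), and $\delta_{j,n_\kappa}=-1$ for large $\kappa$ by Theorem \ref{zeros}b). Conversely, b) provides a zero in $I_j$, and a) shows that it tends to $x$.
\end{proof}

\begin{thm}\label{dense}
\begin{enumerate}
\item[a)] Let $1,\omega_1(\infty),\dots,\omega_{l-1}(\infty)$ be linearly independent over $\mathbb Q$. Let $J\subset\{1,\dots,l-1\}$, possibly empty, and let $y_j\in I_j$ be given for $j\in J$. Then there is a sequence $n_\kappa\to\infty$ such that every $y_j$, $j\in J$, is a limit of zeros of $P_{n_\kappa}$, while no $P_{n_\kappa}$ has a zero in $\overline{I_j}$ for $j\notin J$. In particular, every point of every gap is an accumulation point of zeros of $(P_n)$.
\item[b)] Let $N\ge1$ be an integer with $N\omega_k(\infty)\in\Z$ for all $k$. The accumulation points of zeros of $(P_n)$ in $I_j$ are exactly the points $x_{j,n}\in I_j$ with $\delta_{j,n}=-1$ and $0\le n<N$. So there are at most $N+2$ accumulation points in $\overline{I_j}$.
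\end{enumerate}
\end{thm}

\begin{proof}
Note that $\V_{k,n}=\V_{k,0}+n\omega_k(\infty)$.

Ad a). Choose any $y_j\in I_j$ for $j\notin J$. Let $D$ consist of $(y_j,-1)$ for $j\in J$ and $(y_j,1)$ for $j\notin J$. By Kronecker's theorem there are $n_\kappa\to\infty$ with $\V_{k,n_\kappa}\to-A_k(D)$ modulo $1$ for $k<l$. By Lemma \ref{abel}, $D_{n_\kappa}\to D$. Apply Theorem \ref{acc} for $j\in J$ and Theorem \ref{zeros}b) for $j\notin J$, and discard finitely many $\kappa$.

Ad b). By Lemma \ref{abel}, $D_{n+N}=D_n$. Apply Theorem \ref{acc}.
\end{proof}

This completes the proof of the main results. It remains to compare Theorem \ref{zeros} with the rounded formulas of \cite{P}. With $[\,\cdot\,]$ the integer part, put
\[
\Delta_{k,n}=\#Z(P_n,E_k)-[\V_{k,n}+\tfrac12].
\]
For large $n$, \cite[Theorem 3.2b)]{P} asserts $|\Delta_{k,n}|\le1$, under a condition on $P_n$ at the zeros of $S$. In \cite[Theorem 3.6]{P} it is asserted that $\Delta_{k,n}=0$, and that $\#Z(P_n,I_j)=(1-\delta_{j,n})/2$ when no $x_{j,n}$ is an end point, under the hypothesis
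\begin{equation}\label{hyp}
\dist(2\V_{k,n},\Z)\ge\epsilon,\qquad k=1,\dots,l-1 .
\end{equation}
The proof there infers from \eqref{hyp} that the $x_{j,n}$ stay away from $E$. That inference is valid only for $l=2$, which is why Theorem \ref{zeros}b), c) assume the separation itself.

\begin{cor}\label{round}
\begin{enumerate}
\item[a)] For all large $n$ we have $|\Delta_{k,n}|\le\max\{1,[\frac{l-1}2]\}$. In particular $|\Delta_{k,n}|\le1$ if $l\le4$.
\item[b)] If $l=2$, then $\Delta_{1,n}=0$ and $\#Z(P_n,I_1)=(1-\delta_{1,n})/2$ for all large $n$ satisfying \eqref{hyp}.
\end{enumerate}
\end{cor}

\begin{proof}
Ad a). By \eqref{count}, $|\Delta_{k,n}|\le\frac12+\frac12\sum_j\omega_k(x_{j,n})+o(1)$. For $l\le3$ this is less than $2$. For $l\ge4$ some gap is not adjacent to $E_k$, and the maximum of $\omega_k$ on its closure is less than $1$. So $|\Delta_{k,n}|<l/2$ for large $n$.

Ad b). By \eqref{inv}, hypothesis \eqref{hyp} says that $\epsilon\le\omega_1(x_{1,n})\le1-\epsilon$. Hence $x_{1,n}$ stays away from $E$ and $|A_1(D_n)|<\frac12$. Apply Theorem \ref{zeros}b), c).
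\end{proof}

The last two remarks show that the restrictions on $l$ cannot be removed.

\begin{remark}
Let $R=H$, so that the condition at the zeros of $S$ is void. Let $D$ have all $x_j\in I_j$ and all $\delta_j=1$. As in Lemma \ref{abel}, choose $W$ constant on each interval with $D_0=D$. By Dirichlet's approximation theorem, $n\omega_k(\infty)\to0$ modulo $1$ for all $k$ along some sequence $n\to\infty$. Along it $D_n\to D$. By Theorem \ref{zeros}c), $\Delta_{k,n}$ is eventually the integer nearest to $A_k(D)$, provided $2A_k(D)\notin\Z$.

If $l=3$ and $x_1,x_2$ are close to $E_2$, then $0<2A_1(D)<1<2A_2(D)<2$. So \eqref{hyp} holds along the sequence, but $\Delta_{2,n}=1$.

Now let $l\ge5$, keep $E_1$ and the $x_j$ fixed, and let $E_2,\dots,E_l$ shrink to points. Then $\omega_1(x_j)\to1$, so $A_1(D)$ tends to $(l-1)/2$ from below. For short enough intervals we get $\Delta_{1,n}=[\frac{l-1}2]\ge2$ infinitely often. Thus Corollary \ref{round}a) is sharp.
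\end{remark}

\begin{remark}
Hypothesis \eqref{hyp} does not suffice for the gap criterion either. Let $l=3$, $R=H$, and let $1,\omega_1(\infty),\omega_2(\infty)$ be rationally independent; the harmonic measures can be prescribed by means of comb domains \cite{EY}. For $t\in I_1\times I_2$ take $W=-(x-t_1)(x-t_2)$. By \eqref{per}, $L_k=\omega_k(t_1)+\omega_k(t_2)-2\omega_k(\infty)$. So $t\mapsto D_n(t)$ is continuous and open by Lemma \ref{abel}. For $n\ge3$ we have $\varepsilon_n(1)=0$, hence $Q_n=\psi_n$ by \eqref{key} and \eqref{norm}.

Fix a divisor $D^*$ with $x_1=a_2$ and $x_2\in I_2$. Then \eqref{hyp} holds, with a fixed $\epsilon$, whenever $D_n$ is near $D^*$. If $D_n(t)=D^*$, then $Q_n=\psi_n$ tends to $0$ at $a_2$, so $P_n$ has no zero in $\overline{I_1}$ by Lemma \ref{sign}. This persists for nearby $t$. Among these there is an open set on which $x_{1,n}\in I_1$ and $\delta_{1,n}=-1$, and there the criterion fails. By Kronecker's theorem, every nonempty open set of parameters contains solutions of $D_n(t)=D^*$ with arbitrarily large $n$. By Baire's theorem, there is a $t$ for which the criterion fails for infinitely many $n$.
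\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} N.~I. Akhiezer and Yu.~Ya. Tomchuk, \emph{On the theory of orthogonal polynomials over several intervals}, Soviet Math. Dokl. \textbf{2} (1961), 687--690.

\bibitem{CSZ} J.~S. Christiansen, B. Simon and M. Zinchenko, \emph{Finite gap Jacobi matrices, II. The Szeg\H o class}, Constr. Approx. \textbf{33} (2011), 365--403.

\bibitem{EY} A. Eremenko and P. Yuditskii, \emph{Comb functions}, Contemp. Math. \textbf{578} (2012), 99--118; arXiv:1109.1464.

\bibitem{M} N.~I. Muskhelishvili, \emph{Singular Integral Equations}, Noordhoff, Groningen, 1953.

\bibitem{P} F. Peherstorfer, \emph{Zeros of polynomials orthogonal on several intervals}, arXiv:math-ph/0203058; Int. Math. Res. Not. 2003, no.~7, 361--385.

\bibitem{P2} F. Peherstorfer, \emph{Orthogonal polynomials on several intervals: accumulation points of recurrence coefficients and of zeros}, arXiv:1001.0478.

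\bibitem{PY} F. Peherstorfer and P. Yuditskii, \emph{Asymptotic behavior of polynomials orthonormal on a homogeneous set}, J. Anal. Math. \textbf{89} (2003), 113--154.

\bibitem{SY} M. Sodin and P. Yuditskii, \emph{Almost periodic Jacobi matrices with homogeneous spectrum, infinite-dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions}, J. Geom. Anal. \textbf{7} (1997), 387--435.

\bibitem{Su} S.~P. Suetin, \emph{Uniform convergence of Pad\'e diagonal approximants for hyperelliptic functions}, Sb. Math. \textbf{191} (2000), 1339--1373.

\bibitem{VY} A. Volberg and P. Yuditskii, \emph{On the inverse scattering problem for Jacobi matrices with the spectrum on an interval, a finite system of intervals or a Cantor set of positive length}, Comm. Math. Phys. \textbf{226} (2002), 567--605.

\bibitem{W} H. Widom, \emph{Extremal polynomials associated with a system of curves in the complex plane}, Adv. Math. \textbf{3} (1969), 127--232.

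\bibitem{Y} M.~L. Yattselev, \emph{Nuttall's theorem with analytic weights on algebraic S-contours}, arXiv:1406.0832.

\end{thebibliography}

\end{document}
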